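\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\vep}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ker}{Ker}

\title{An elementary proof of the circular law for sparse matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A_n=(\delta_{i,j}\xi_{i,j})_{i,j=1}^n$, where the $\delta_{i,j}$ are
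Bernoulli with mean $p_n$, the $\xi_{i,j}$ are copies of a centered random
variable with unit variance and finite fourth moment, and all these
variables are independent. We give a short, self-contained proof that the
empirical spectral distribution of $A_n/\sqrt{np_n}$ converges almost surely
to the circular law when $np_n=\omega(\log^2n)$. This contains both parts of
a theorem of Basak and Rudelson. In place of the smallest singular value at
a fixed shift, we estimate the maximum of the characteristic polynomial over
a small disk. The anti-concentration needed for this comes from the linear
independence of eigenvectors with distinct eigenvalues.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The empirical spectral distribution (ESD) of an $n\times n$ matrix $B$ is
the probability measure $L_B$ that gives mass $1/n$ to each eigenvalue of
$B$, counted with multiplicity. The \emph{circular law} $\mu_\circ$ is the
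uniform probability measure on the unit disk of $\C$. For random matrices
$B_n$, we say that $L_{B_n}$ converges weakly to $\mu_\circ$ almost surely
(respectively, in probability) if $\int f\,dL_{B_n}\to\int f\,d\mu_\circ$ in
that sense for every bounded continuous function $f$.

For matrices with i.i.d.\ centered entries of variance $1/n$, this limit was
first found in the Gaussian case \cite{Gin,Ede}. Girko \cite{Gir} proposed
to treat general entries through the singular values of the shifts
$B_n-zI_n$. His program was carried out under successively weaker hypotheses
in \cite{Bai,GT,TV08}, among other works, and Tao and Vu \cite{TV10}
completed it assuming only a finite variance.

Suppose now that each entry is retained with probability $p_n$ and is
otherwise replaced by zero. The papers \cite{GT,TV08,Woo} deal with
polynomially growing $np_n$. Basak and Rudelson \cite{BR} went below this
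range. For real sub-Gaussian entries they proved convergence in probability
when $np_n=\omega(\log^2n)$, and almost sure convergence when
$np_n>\exp(c\sqrt{\log n})$ for a suitable constant $c>0$. (We write
$a_n=\omega(b_n)$ if $a_n/b_n\to\infty$.) Most of their paper is spent on
the smallest singular value of a complex shift, which they bound using nets
and the arithmetic structure of normal vectors.

Rudelson and Tikhomirov \cite{RT} then reached the optimal condition
$np_n\to\infty$, and Sah, Sahasrabudhe and Sawhney \cite{SSS} found a much
shorter proof of that result. Both papers prove convergence in probability.
The argument of \cite{SSS} has no nets. It combines the limiting singular
value distribution with expansion properties of the underlying graph, a
spreading estimate for near-kernel vectors, the
L\'evy--Kolmogorov--Rogozin inequality, and the analysis of a random walk.
Recently Han and Song \cite{HS} proved circular laws by comparing the shifted
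determinant directly with its second moment. Their hypothesis on the entries
excludes atoms, and hence excludes Bernoulli sparsification.

The purpose of this paper is to give an elementary proof of the theorem of
Basak and Rudelson, in the following stronger form.

\begin{thm}\label{thm:main}
Let $\xi$ be a real or complex random variable with $\E\xi=0$,
$\E|\xi|^2=1$ and $\kappa:=\E|\xi|^4<\infty$. Let $A_n$ be the $n\times n$
matrix with entries $\delta_{i,j}\xi_{i,j}$, where the $\xi_{i,j}$ are
copies of $\xi$, the $\delta_{i,j}$ are Bernoulli with mean $p_n\in(0,1]$,
and these $2n^2$ variables are independent. If $np_n=\omega(\log^2n)$, then
the ESD of $A_n/\sqrt{np_n}$ converges weakly to the circular law, almost
surely.
\end{thm}

The joint distribution of the matrices for different $n$ is arbitrary.
Sub-Gaussian variables have a finite fourth moment, and
$\exp(c\sqrt{\log n})=\omega(\log^2n)$ for every $c>0$. So both assertions of
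the main theorem of \cite{BR} follow from Theorem \ref{thm:main}.

The proof quotes no result from random matrix theory. It needs no bound on
the small singular values of $A_n/\sqrt{np_n}-zI_n$, no limiting singular
value distribution, no comparison with a Gaussian matrix, and no information
about the graph of non-zero entries. Its tools are linear algebra, moment
inequalities, Bernstein's inequality for polynomials, and the sub-mean value
property of the logarithm of the modulus of a polynomial.

\begin{rmk}[Origins of the method]\label{rmk:credit}
Writing a determinant as a product of distances, and treating the last $o(n)$
rows separately, is familiar from \cite{TV10}. Controlling the end of the
matrix by exposing it step by step is the point of view of \cite{SSS}. The
comparison with the second moment is the theme of \cite{HS}, where it is
achieved by other means. The sources of the individual lemmas are given where
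they are stated.

Bai and Hu \cite{BH} study the circular law under a Lindeberg condition,
which the entries of $A_n/\sqrt{p_n}$ satisfy when $np_n\to\infty$. Their
preprint also considers the linear constraints on one row simultaneously for
all $z$ in a small disk. We have not compared the two arguments in detail,
and we claim no priority for that idea or for the statement of Theorem
\ref{thm:main}. Our contribution is the short proof, whose central step is
Proposition \ref{prop:step}.
\end{rmk}

\begin{rmk}[The sparsity assumption]
The hypothesis on $p_n$ serves only to provide an integer $h$ with
$p_nh=\omega(\log n)$ and $h\log n=o(n)$. The dense case $p_n=1$ is included.
The argument does not reach the full range $np_n\to\infty$ of \cite{RT,SSS}.
\end{rmk}

\subsection*{Outline of the paper}
Section \ref{sec:outline} proves a criterion for the convergence of the ESD
and states the three estimates that verify it. The first of them, on the last
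$h$ rows of the matrix, is proved in Sections \ref{sec:kernel} and
\ref{sec:last}. The other two are proved in Sections \ref{sec:first} and
\ref{sec:moment}. Section \ref{sec:main} puts them together.

\section{Preliminaries and proof outline}\label{sec:outline}

Write $p:=p_n$, $X:=A_n/\sqrt{np}$ and $P_n(z):=\det(X-zI_n)$. The rows of
$X$ are $x_1,\dots,x_n$, those of $I_n$ are $e_1,\dots,e_n$, and $x(j)$ is the
$j$-th coordinate of a vector $x$. We use $\norm{\cdot}_2$ for the Euclidean
norm, $\norm{\cdot}$ for the operator norm, and $s_m(\cdot)$ for the $m$-th
largest singular value. The closed disk with center $z_0$ and radius $r>0$ is
$D(z_0,r)$. It is called \emph{rational} if
$z_0\in\mathbb{Q}+\mathrm{i}\mathbb{Q}$ and $r\in\mathbb{Q}$. Integrals over
disks are with respect to area. We set $c_0:=1/(15\kappa)$ throughout.

The logarithmic potential of the circular law is
\[
 U(z):=\begin{cases}(|z|^2-1)/2,&|z|\le1,\\ \log|z|,&|z|\ge1.\end{cases}
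\]
This function is $1$-Lipschitz, and $\Delta U=2\pi\mu_\circ$ in the sense of
distributions. The next lemma is a variant of a standard criterion for zeros
of random polynomials; compare \cite[Theorem 4.1]{BD}. It asks for a lower
bound at just one point of each disk, and this point may depend on the
polynomial.

\begin{lem}[Convergence criterion]\label{lem:criterion}
For each $n$ let $f_n$ be a non-random polynomial of degree $n$. Assume that
for every rational disk $D=D(z_0,r)$,
\[
 \textup{(i)}\ \ \limsup_{n\to\infty}\frac1n\log\int_D|f_n|^2e^{-2nU}\le0,
 \qquad
 \textup{(ii)}\ \ \liminf_{n\to\infty}\frac1n\log\max_D|f_n|\ge U(z_0).
\]
Then the normalized counting measure $\mu_n$ of the zeros of $f_n$ converges
weakly to $\mu_\circ$.
\end{lem}

\begin{proof}
Put $u_n:=\frac1n\log|f_n|$ and $g_n:=u_n-U$. By Jensen's inequality and (i),
on every rational disk $D$, of area $|D|$,
\[
 \exp\Big(\frac{2n}{|D|}\int_Dg_n^+\Big)
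 \le\frac1{|D|}\int_D\big(1+e^{2ng_n}\big)\le e^{o(n)}.
\]
Thus $g_n^+\to0$ in $L^1_{\rm loc}(\C)$.

Fix a rational disk $D=D(z_0,r)$, let $\zeta_n$ maximize $u_n$ on $D$, and put
$D_n:=D(\zeta_n,2r)$. Then $D\subset D_n\subset D(z_0,3r)$. Since $u_n$ is
subharmonic, its mean over $D_n$ is at least $u_n(\zeta_n)$, which is at least
$U(z_0)-o(1)$ by (ii). Also $U\le U(z_0)+3r$ on $D_n$. So the mean of $g_n$
over $D_n$ is at least $-3r-o(1)$, and
\[
 \int_D|g_n|\le\int_{D_n}(2g_n^+-g_n)\le12\pi r^3+o(1).
\]
A fixed compact set is covered by $O(r^{-2})$ rational disks of radius $r$.
Letting $n\to\infty$ and then $r\to0$ gives $u_n\to U$ in
$L^1_{\rm loc}(\C)$. Hence $\mu_n=\Delta u_n/(2\pi)$ tends to $\mu_\circ$ as a
distribution. As $\mu_n$ and $\mu_\circ$ are probability measures, this
implies weak convergence.
\end{proof}

To check (ii) for $P_n$ we build the determinant one row at a time.

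\begin{dfn}
For a non-empty $J\subset[n]$, let $Y_J(z)$ be the $|J|\times n$ matrix with
rows $x_j-ze_j$, $j\in J$, and set
\[
 \Vol_J(z):=\det\big(Y_J(z)Y_J(z)^*\big)^{1/2}.
\]
We also set $\Vol_\emptyset:=1$ and $\Ker Y_\emptyset(z):=\C^n$.
\end{dfn}

Clearly $\Vol_{[n]}=|P_n|$. By the Cauchy--Binet formula, $\Vol_J(z)$ is the
Euclidean norm of the vector of $|J|\times|J|$ minors of $Y_J(z)$. These minors
are polynomials in $z$ of degree at most $n$. The one with column set $J$ has
leading coefficient $\pm1$, so $\Vol_J$ has finitely many zeros. If
$\Vol_J(z)>0$, then $\Ker Y_J(z)$ has dimension $n-|J|$. If the columns of $V$
form an orthonormal basis of this kernel, then the distance from a row vector
$y$ to the row span of $Y_J(z)$ is $\norm{yV}_2$. The ``base times height''
formula therefore reads
\begin{equation}\label{eq:height}
 \Vol_{J\cup\{j\}}(z)=\Vol_J(z)\,\norm{(x_j-ze_j)V}_2,\qquad j\notin J.
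\end{equation}

\subsection{The last rows}
Our substitute for a bound on the smallest singular value is the following.

\begin{thm}\label{thm:last}
For every disk $D$ there is $n_0(D)$ such that for all $n\ge n_0(D)$,
$p\in(0,1]$ and $1\le h<n$,
\[
 \P\Big(\max_D|P_n|\le n^{-12h}\max_D\Vol_{[n-h]}\Big)
 \le2h\,e^{-c_0ph/2}+n^{-3}.
\]
\end{thm}

Here is the idea. Suppose that $k$ rows are still unexposed, and that each of
them has some value which would make the maximum of the volume over $D$ drop
sharply. Completing the matrix with these values produces $k$ approximate
eigenvectors at each of many points $z_1,\dots,z_t$ of $D$. Since the points
are distinct, these vectors span a space of dimension $kt$. A random row can
then cause such a drop only by nearly solving $kt$ independent linear
equations, which has probability at most $e^{-c_0pkt}$.

\subsection{The first rows}
As long as $h$ rows are left out, the volume at a fixed point is not much
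smaller than its second moment predicts.

\begin{thm}\label{thm:first}
Fix $z\in\C$ and $\vep\in(0,1/2)$, and let the integers $h=h_n<n$ satisfy
$ph=\omega(\log n)$. Then for all large $n$,
\[
 \P\Big(\Vol_{[n-h]}(z)^2<e^{-8\vep n}\,\E\Vol_{[n-h]}(z)^2\Big)\le n^{-2}.
\]
\end{thm}

\subsection{The second moment}
The function $U$ enters through an exact computation.

\begin{lem}\label{lem:moment}
\textup{(i)} For all $n$ and $z$ we have $\E|P_n(z)|^2\le3n\,e^{2nU(z)}$.

\textup{(ii)} If $z$ is fixed and $h=o(n)$, then
$\E\Vol_{[n-h]}(z)^2\ge e^{2nU(z)-o(n)}$.
\end{lem}

\section{Small ball probability and approximate kernels}\label{sec:kernel}

This section contains two lemmas. The first is a quantitative form of
Odlyzko's observation \cite{Odl} that a random vector with independent
coordinates is unlikely to lie in a given subspace of large codimension. For a
random vector $Z$, let $\cL(Z,\vep):=\sup_v\P(\norm{Z-v}_2\le\vep)$ be its
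L\'evy concentration function.

\begin{lem}\label{lem:ball}
Let $n\ge4$, let $x$ be a row of $X$, and let $T$ be a non-random matrix with
$n$ rows and $s_m(T)\ge s>0$. Then
\[
 \cL(xT,\,s/n^2)\le e^{-c_0pm}.
\]
\end{lem}

\begin{proof}
For $a\in\C$ we have $\E|\xi-a|^2=1+|a|^2$ and
$\E|\xi-a|^4\le8\kappa(1+|a|^2)^2$. The Paley--Zygmund inequality gives
$\P(|\xi-a|>1/2)\ge9/(128\kappa)\ge c_0$. Since $np\le n$, it follows that
\begin{equation}\label{eq:entry}
 \cL\big(x(j),\,1/(2\sqrt n)\big)\le1-c_0p,\qquad j\in[n].
\end{equation}

Let $T_1,\dots,T_n$ be the rows of $T$. Choose $S\subset[n]$ with $|S|=m$ so
that the rows $T_j$, $j\in S$, span a parallelepiped of the largest possible
$m$-dimensional volume. This volume is positive. For $j\in S$ let $H_j$ be the
span of the other $m-1$ chosen rows. By maximality, no row of $T$ is farther
from $H_j$ than $T_j$. Projecting all the rows onto $H_j$ gives a matrix $T'$
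of rank less than $m$, so
\[
 s^2\le\norm{T-T'}^2\le\sum_{l=1}^n\dist(T_l,H_j)^2\le n\dist(T_j,H_j)^2.
\]
Consequently $\norm{yT}_2\ge|y(j)|\,s/\sqrt n$ for every $y$ supported on $S$
and every $j\in S$.

Now fix $v$ and condition on the coordinates of $x$ outside $S$. Any two values
of $x$ with $\norm{xT-v}_2\le s/n^2$ differ in each coordinate $j\in S$ by at
most $2n^{-3/2}\le1/(2\sqrt n)$. By \eqref{eq:entry} and independence, the set
of such values has conditional probability at most $(1-c_0p)^m$.
\end{proof}

The second lemma is the textbook proof that eigenspaces with distinct
eigenvalues are independent, with the errors recorded.

\begin{lem}\label{lem:eigen}
Let $K\ge1$. Let $B$ be an $n\times n$ matrix, let $z_1,\dots,z_t\in\C$, and let
$V_1,\dots,V_t$ be $n\times k$ matrices, each with orthonormal columns. Suppose
that for all $a$ and all $b\ne a$,
\[
 \norm{B-z_aI_n}\le K,\qquad K^{-1}\le|z_a-z_b|\le K,\qquad
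 \norm{(B-z_aI_n)V_a}\le\eta.
\]
Then the $n\times kt$ matrix $V:=[V_1\ \cdots\ V_t]$ satisfies
\[
 \norm{Vw}_2\ge t^{-1/2}\big(K^{2-2t}-t^2\eta\big)\norm{w}_2,
 \qquad w\in\C^{kt}.
\]
\end{lem}

\begin{proof}
Split $w\ne0$ into blocks $w_1,\dots,w_t\in\C^k$ and put $v_a:=V_aw_a$. After
scaling and relabeling we have $\norm{v_1}_2=\max_a\norm{v_a}_2=1$, and so
$\norm{w}_2\le\sqrt t$. Consider the polynomial
\[
 q(z):=\prod_{b=2}^t\frac{z-z_b}{K}.
\]
Each factor $(B-z_bI_n)/K$ of $q(B)$ has norm at most one. Up to an error of
norm at most $\eta$, it acts on $v_a$ as the scalar $(z_a-z_b)/K$, whose modulus
is also at most one. Replacing the factors by these scalars one at a time yields
$\norm{q(B)v_a-q(z_a)v_a}_2\le t\eta$. Since $q$ vanishes at $z_2,\dots,z_t$,
\[
 \norm{Vw}_2\ge\norm{q(B)(v_1+\dots+v_t)}_2\ge|q(z_1)|-t^2\eta
 \ge K^{2-2t}-t^2\eta.\qedhere
\]
\end{proof}

\section{The last rows: proof of Theorem \ref{thm:last}}\label{sec:last}

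Fix a disk $D=D(z_0,r)$, assume that $n$ is large in terms of $D$, and write
\[
 \Phi(J):=\max_{z\in D}\Vol_J(z)>0.
\]
We show that, whichever rows have been exposed so far, there is a good row to
expose next.

\begin{prop}\label{prop:step}
Let $J\subset[n]$ have cardinality $n-k$, where $1\le k<n$. Fix arbitrary values
of the rows $x_j$, $j\in J$, with $\norm{x_j}_2\le n^2$. There is an index
$i\notin J$, determined by $J$ and these values, such that for every integer
$t\ge1$,
\begin{equation}\label{eq:step}
 \P\Big(\Phi(J\cup\{i\})\le n^{-6t}\Phi(J)\ \text{ and }\
 \norm{x_i}_2\le n^2\Big)\le e^{-c_0pkt},
\end{equation}
where the probability is with respect to $x_i$.
\end{prop}

\begin{proof}
For $j\notin J$, the ratio $\Phi(J\cup\{j\})/\Phi(J)$ is a continuous function of
the $j$-th row. Let $\rho_j$ be its minimum over the closed ball of radius $n^2$
in $\C^n$, attained at $\tilde x_j$. Choose $i\notin J$ for which $\rho_i$ is
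largest. If $\rho_i>n^{-6t}$, then the event in \eqref{eq:step} is empty. We may
therefore assume that
\begin{equation}\label{eq:allbad}
 \rho_j\le n^{-6t}\qquad\text{for every }j\notin J.
\end{equation}
Assume also, for the moment, that $t\le n+1$.

\smallskip
\emph{Step 1: choice of the shifts.} We claim that there are
$z_1,\dots,z_t\in D$, at mutual distances at least $n^{-3}$, with
\begin{equation}\label{eq:points}
 \Vol_J(z_a)\ge\Phi(J)/2,\qquad a\in[t].
\end{equation}
Let $W(z)$ be the vector of maximal minors of $Y_J(z)$, and let $z_\star\in D$
satisfy $\norm{W(z_\star)}_2=\Phi(J)$. The polynomial
$f(z):=W(z_\star)^*W(z)/\Phi(J)$ has degree at most $n$, and it satisfies
$|f|\le\Vol_J$ and $f(z_\star)=\Phi(J)$. Bernstein's inequality gives
$\max_D|f'|\le(n/r)\max_D|f|=n\Phi(J)/r$. Hence $|f|\ge\Phi(J)/2$ on a segment
in $D$ of length $r/(2n)$ starting at $z_\star$. This segment contains $n+1$
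points with spacing $r/(2n^2)\ge n^{-3}$, which proves the claim.

\smallskip
\emph{Step 2: the kernels are independent.} Let the $k$ columns of $V_a$ be an
orthonormal basis of $\Ker Y_J(z_a)$. By \eqref{eq:height} and
\eqref{eq:points}, for every $j\notin J$ and every value of the row $x_j$,
\begin{equation}\label{eq:constraint}
 \norm{(x_j-z_ae_j)V_a}_2\le2\,\frac{\Phi(J\cup\{j\})}{\Phi(J)},
 \qquad a\in[t].
\end{equation}
Let $B$ be the non-random matrix whose $j$-th row is $x_j$ for $j\in J$ and
$\tilde x_j$ for $j\notin J$. The rows of $(B-z_aI_n)V_a$ indexed by $J$ vanish.
The others have norm at most $2n^{-6t}$, by \eqref{eq:allbad} and
\eqref{eq:constraint}. Moreover $\norm{B}\le n^{5/2}$. So Lemma \ref{lem:eigen}
applies with $K=n^3$ and $\eta=2n^{1/2-6t}$. As $t\le n+1$, it shows that
$V:=[V_1\ \cdots\ V_t]$ satisfies
\[
 \norm{Vw}_2\ge\frac{n^6-2t^2\sqrt n}{\sqrt t}\,n^{-6t}\norm{w}_2
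 \ge n^{5-6t}\norm{w}_2,\qquad w\in\C^{kt}.
\]
Thus $kt\le n$ and $s_{kt}(V)\ge n^{5-6t}$. In particular \eqref{eq:allbad} is
impossible for $t=n+1$, hence also for every larger $t$. Our temporary
assumption was therefore no restriction.

\smallskip
\emph{Step 3: the random row.} The matrix $V$ and the vector
$v:=(z_1e_iV_1,\dots,z_te_iV_t)$ do not depend on $x_i$. On the event in
\eqref{eq:step}, inequality \eqref{eq:constraint} gives
\[
 \norm{x_iV-v}_2\le2\sqrt t\,n^{-6t}\le n^{3-6t}.
\]
Lemma \ref{lem:ball} with $m=kt$ and $s=n^{5-6t}$ now yields \eqref{eq:step}.
\end{proof}

It remains to add up the losses.

\begin{proof}[Proof of Theorem \ref{thm:last}]
Set $\theta:=c_0p/(12\log n)$. In the setting of Proposition \ref{prop:step},
define $L$ by $\Phi(J\cup\{i\})=n^{-6L}\Phi(J)$ if $\norm{x_i}_2\le n^2$, and put
$L:=-\infty$ otherwise. Taking $t=\lfloor1+s\rfloor$ in \eqref{eq:step} gives
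$\P(L\ge1+s)\le e^{-c_0pks}$ for all $s\ge0$. So $L-1$ is stochastically
dominated by an exponential variable of rate $c_0pk$, and
\begin{equation}\label{eq:onestep}
 \E\Big[\Big(\frac{\Phi(J)}{\Phi(J\cup\{i\})}\Big)^{\theta}
 \mathbf 1_{\{\norm{x_i}_2\le n^2\}}\Big]
 =\E\,e^{c_0pL/2}\le e^{c_0p/2}\,\frac{2k}{2k-1}.
\end{equation}

Let $\Omega$ be the event that every row of $X$ has norm at most $n^2$. Since
$\E\norm{x_j}_2^2=1$, we have $\P(\Omega^c)\le n^{-3}$. Define
\[
 G_k:=\sup\,\E\Big[\Big(\frac{\Phi(J)}{\Phi([n])}\Big)^{\theta}
 \mathbf 1_\Omega\Big].
\]
Here the supremum is over all $J$ of cardinality $n-k$ and all values of the
rows $x_j$, $j\in J$, of norm at most $n^2$. The expectation is over the other
$k$ rows. Then $G_0=1$. For $k\ge1$, given $J$ and its rows, take $i$ from
Proposition \ref{prop:step} and write
\[
 \frac{\Phi(J)}{\Phi([n])}
 =\frac{\Phi(J)}{\Phi(J\cup\{i\})}\cdot\frac{\Phi(J\cup\{i\})}{\Phi([n])}.
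\]
Integrate first over the rows outside $J\cup\{i\}$, and then over $x_i$ using
\eqref{eq:onestep}. This gives $G_k\le e^{c_0p/2}\frac{2k}{2k-1}G_{k-1}$. As
$\frac{2k}{2k-1}\le\frac k{k-1}$ for $k\ge2$, we obtain
$G_h\le2h\,e^{c_0ph/2}$. Finally, by Markov's inequality,
\[
 \P\Big(\big\{\Phi([n])\le n^{-12h}\Phi([n-h])\big\}\cap\Omega\Big)
 \le n^{-12h\theta}G_h=e^{-c_0ph}G_h\le2h\,e^{-c_0ph/2}.\qedhere
\]
\end{proof}

\section{The first rows: proof of Theorem \ref{thm:first}}\label{sec:first}

Put $m:=n-h$, let $\cF_k$ be the $\sigma$-field generated by $x_1,\dots,x_k$,
and consider the martingale
\[
 M_k:=\E\big[\Vol_{[m]}(z)^2\mid\cF_k\big],\qquad0\le k\le m.
\]
We have to compare $M_m$ with $M_0$. The next lemma controls a single step.

\begin{lem}\label{lem:mart}
If $n\ge\max\{4,1+|z|^2\}$, then for every $k\in[m]$,
\begin{align}
 \P\big(M_k<(1-\vep)M_{k-1}\mid\cF_{k-1}\big)&\le\frac{21\kappa}{\vep^2ph},
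 \label{eq:mild}\\
 \P\big(M_k<n^{-6}M_{k-1}\mid\cF_{k-1}\big)&\le e^{-c_0ph}.\label{eq:severe}
\end{align}
\end{lem}

\begin{proof}
Fix $x_1,\dots,x_{k-1}$, so that all expectations below are over the remaining
rows. Write $x:=x_k$ and $J:=[m]\setminus\{k\}$. Let $\Pi$ be the orthogonal
projection onto $\Ker Y_J(z)$, which has rank $h+1$ whenever $\Vol_J(z)>0$. Put
$\gamma:=\E\Vol_J(z)^2$. If $\gamma=0$, then $M_k=M_{k-1}=0$ and there is
nothing to prove. Otherwise the matrix
$Q:=\gamma^{-1}\E[\Vol_J(z)^2\,\Pi]$ is an average of projections of rank $h+1$.
Hence
\[
 0\le Q^2\le Q\le I_n,\qquad\Tr Q=h+1.
\]
Since $x$ is independent of $Y_J(z)$, formula \eqref{eq:height} gives
\[
 \frac{M_k}\gamma=Z:=(x-ze_k)Q(x-ze_k)^*,\qquad
 \frac{M_{k-1}}\gamma=\E Z=\frac{\Tr Q}n+|z|^2Q_{kk}.
\]
In particular $h/n\le\E Z\le n$. Expanding the quadratic form,
\[
 Z-\E Z=\sum_jQ_{jj}\Big(|x(j)|^2-\frac1n\Big)
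 +\sum_{j\ne l}Q_{jl}\,x(j)\overline{x(l)}
 -2\,\mathrm{Re}\Big(\bar z\sum_jQ_{jk}\,x(j)\Big).
\]
The coordinates of $x$ are independent and centered, with $\E|x(j)|^2=1/n$ and
$\E|x(j)|^4=\kappa/(n^2p)$. So the second moments of the three terms on the
right are at most
\[
 \frac{\kappa\Tr Q^2}{n^2p}\le\frac{\kappa\,\E Z}{np},\qquad
 \frac{2\Tr Q^2}{n^2}\le\frac{2\,\E Z}n,\qquad
 \frac{4|z|^2(Q^2)_{kk}}n\le\frac{4\,\E Z}n,
\]
respectively. As $\kappa\ge1\ge p$, we get
$\mathrm{Var}\,Z\le21\kappa\,\E Z/(np)\le21\kappa(\E Z)^2/(ph)$, and
\eqref{eq:mild} follows from Chebyshev's inequality.

Next, $s_h(Q)\ge1/n$, for otherwise $\Tr Q\le(h-1)+1$. On the event in
\eqref{eq:severe} we have $\norm{(x-ze_k)Q^{1/2}}_2=\sqrt Z\le n^{-5/2}$. Thus
\eqref{eq:severe} follows from Lemma \ref{lem:ball} applied to $T=Q^{1/2}$,
which has $s_h(T)\ge n^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:first}]
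Call $k$ \emph{bad} if $M_k<(1-\vep)M_{k-1}$. Let
$\ell:=\lceil\vep n/\log n\rceil$, and let $\beta$ be the right side of
\eqref{eq:mild}, so that $\beta=o(1/\log n)$. By successive conditioning, $\ell$
given indices are all bad with probability at most $\beta^\ell$. Hence, for large
$n$, the probability that there are $\ell$ or more bad indices is at most
\[
 \binom n\ell\beta^\ell\le\Big(\frac{en\beta}\ell\Big)^\ell\le e^{-\ell}.
\]
By \eqref{eq:severe}, the probability that $M_k<n^{-6}M_{k-1}$ for some $k$ is at
most $ne^{-c_0ph}$. These two bounds add up to at most $n^{-2}$ for large $n$. If
neither event occurs, then
\[
 M_m\ge(1-\vep)^n\,n^{-6(\ell-1)}M_0\ge e^{-2\vep n}e^{-6\vep n}M_0.\qedhere
\]
\end{proof}

\section{The second moment}\label{sec:moment}

The identity \eqref{eq:moment} below is classical; see \cite{Ede} for the
Gaussian case and \cite[Lemma 2.1]{HS} for a more general form.

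\begin{proof}[Proof of Lemma \ref{lem:moment}]
Let $X^{(m)}$ be the upper left $m\times m$ block of $X$. Then
\[
 \det(X^{(m)}-zI_m)=\sum_{S\subset[m]}(-z)^{m-|S|}
 \sum_{\sigma}\mathrm{sgn}(\sigma)\prod_{i\in S}x_i(\sigma(i)),
\]
where $\sigma$ runs over the permutations of $S$. Different pairs $(S,\sigma)$
involve different sets of entries, so the corresponding products are orthogonal
in $L^2$. Grouping them according to $j=m-|S|$, we find
\begin{equation}\label{eq:moment}
 \E|\det(X^{(m)}-zI_m)|^2
 =\sum_{j=0}^m\binom mj\frac{(m-j)!}{n^{m-j}}\,|z|^{2j}
 =\frac{m!}{n^m}\sum_{j=0}^m\frac{(n|z|^2)^j}{j!}.
\end{equation}

For (i) take $m=n$. If $|z|\le1$, the last sum is at most $e^{n|z|^2}$, while
$n!/n^n\le e\sqrt n\,e^{-n}$. If $|z|\ge1$, each of the $n+1$ terms in the middle
expression is at most $|z|^{2n}$.

For (ii) take $m=n-h$. By the Cauchy--Binet formula, $\E\Vol_{[m]}(z)^2$ is at
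least the quantity in \eqref{eq:moment}. If $|z|\ge1$, the term $j=m$ equals
$|z|^{2m}=e^{2nU(z)-o(n)}$. If $|z|<1$, keep the term
$j=\lfloor n|z|^2\rfloor$, which is present for large $n$. Stirling's formula
gives $m!/n^m=e^{-n+o(n)}$ and $(n|z|^2)^j/j!\ge j^j/j!=e^{n|z|^2-o(n)}$, as
required.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

The zeros of $P_n$ are the eigenvalues of $X=A_n/\sqrt{np}$, and there are
countably many rational disks. So it suffices to fix one such disk
$D=D(z_0,r)$ and to show that, almost surely, the polynomials $P_n$ satisfy
both hypotheses of Lemma \ref{lem:criterion} on $D$.

By Lemma \ref{lem:moment}(i) and Markov's inequality,
\[
 \P\Big(\int_D|P_n|^2e^{-2nU}>n^3\Big)\le3\pi r^2n^{-2}.
\]
The Borel--Cantelli lemma gives hypothesis (i).

For hypothesis (ii) set $h:=\lceil\sqrt{n/p}\,\rceil$. The assumption
$np=\omega(\log^2n)$ implies that
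\[
 ph\ge\sqrt{np}=\omega(\log n),\qquad
 h\log n\le\frac{n\log n}{\sqrt{np}}+\log n=o(n).
\]
Fix $\vep\in(0,1/2)$. By the first relation, the exceptional probabilities in
Theorems \ref{thm:last} and \ref{thm:first} are summable. Hence, almost surely,
for all large $n$,
\[
 \max_D|P_n|\ge n^{-12h}\Vol_{[n-h]}(z_0)
 \ge n^{-12h}e^{-4\vep n}\big(\E\Vol_{[n-h]}(z_0)^2\big)^{1/2}
 \ge e^{nU(z_0)-4\vep n-o(n)}.
\]
The last step uses the second relation and Lemma \ref{lem:moment}(ii). Letting
$\vep\to0$ along a sequence gives hypothesis (ii), and the theorem is
proved.\qed

\end{document}
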